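\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm,algorithmic}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\prot}{\mathcal{P}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\gap}{\mathit{gap}}
\newcommand{\npos}{\mathit{pos}}
\newcommand{\nneg}{\mathit{neg}}

\title{The Power of Population Protocols\\ with Unboundedly Many Crashes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study population protocols in which an adversary may crash any number of agents at any time. We prove that every Presburger predicate has a robust protocol, which answers a question of Lossin, Czerner, Esparza, Guttenberg and Prehn. Our protocols give a stronger guarantee than was asked for: the output is correct for an input that contains all surviving agents and is contained in the initial population. We first tell crash scenarios apart by thresholds, then by congruences, and finally show by a replication argument that these two tests suffice.
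\end{abstract}

\section{Introduction}

Population protocols model networks of anonymous finite-state agents, such as mobile sensors or molecules, that meet in pairs and have to agree on a property of their input \cite{AADFP06}. An input is a vector $x\in\nat^n$ that counts the agents of each type. When no agent fails, the properties that can be decided are exactly the Presburger predicates \cite{AAER07}.

The usual protocols gather a count in a single agent, and losing that agent can change the answer. Lossin et al.\ \cite{LCEGP24} therefore consider an adversary that crashes any number of agents at moments of its choice. In the formulation of \cite{CEFGPR26}, a protocol for $\varphi$ is \emph{robust} if, after $j$ crashes, it converges to $\varphi(z)$ for some $z$ obtained by removing at most $j$ agents from $x$. Both papers ask whether every Presburger predicate has a robust protocol. A positive answer is known for a single threshold or modulo predicate \cite{LCEGP24}, and for monadic predicates, whose atoms have one variable each \cite{CEFGPR26}. The obstacle is Boolean combination: two protocols running in parallel need not count the same crashed agents.

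In this paper we answer the question positively, and for a stronger requirement. Let $s\leq x$ count the agents that never crash. For every Presburger predicate $\varphi$ we construct a protocol that always converges to
\[
\varphi(z)\quad\text{for some } z \text{ with } s\leq z\leq x .
\]
So every survivor is counted, and each crashed agent is either counted or ignored. For instance, if $x_1>x_2$ and only agents of the second type crash, then our protocol for $x_1>x_2$ accepts, however many of them crash. The guarantee is the best possible, since the adversary can force each of these values $\varphi(z)$.

Instead of following the syntax of $\varphi$, we separate the pairs $(s,x)$ for which the answer must be $1$ from those for which it must be $0$. Here we use a replication argument that resembles one of Delzanno, Sangnier, Traverso and Zavattaro \cite{DSTZ12} for mobile ad hoc networks. Their executions can be placed side by side, so one execution exhibits all reachable states, each as often as desired, and the multiplicities of these states can be forgotten. Our argument concerns pairs of crash scenarios. The quantities that can be made large by replication are forgotten, and the others turn out to be governed by one linear inequality and finitely many congruences. It then remains to build two protocols, one for a threshold and one for a congruence that matters only near a threshold.

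\smallskip\noindent
{\bf Related Work.}
Crashes in population protocols were first studied by Delporte-Gallet et al.\ \cite{DFGR06}, who tolerate a number of failures fixed in advance, under preconditions on the input, by running several copies of a protocol. A constant number of Byzantine failures is treated in \cite{GR09} for agents with identifiers. We reuse several devices from the work on robustness. The tower protocol goes back to \cite{AAER07}; in \cite{LCEGP24} it is shown to be robust and is combined with cancellation, and our Theorem~\ref{thm:threshold} is a variant of that construction. Towers whose levels count the agents passing through, and the resolution of disagreements to a default value, appear in \cite{CEFGPR26}. The two balances that protect such a tower against unboundedly many crashes (Section~\ref{sec:congruence}) and the reduction to separation (Section~\ref{sec:semilinear}) are, to our knowledge, new. The second balance recalls another argument of \cite{DSTZ12}, where a count at the end of an execution certifies that there was only one controller. Solutions of maximal support and their duals are standard tools in linear programming \cite{Sch86} and in Petri net theory. Finally, asking for the right output whenever $\varphi$ is constant on a box is analogous to hazard-freeness of circuits \cite{Huf57}.

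\section{A Model for Population Protocols with Crashes}

\subsection{Syntax and semantics}

Vectors are compared componentwise, $e_i$ is the $i$-th unit vector, and $|x|$ is the sum of the entries of $x$. The value $a\bmod M$ lies in $\{0,\ldots,M-1\}$.

\begin{definition}
A protocol with $n$ types is a tuple $\prot=\langle Q,\delta,I,O\rangle$, where $Q$ is a finite set of states, $\delta$ contains one transition $p,q\mapsto p',q'$ for each unordered pair of (possibly equal) states $p,q$, $I=(q_1,\ldots,q_n)$ is a list of distinct initial states, and $O:Q\rightarrow\{0,1\}$ is the output function.
\end{definition}

On input $x\in\nat^n\setminus\{0\}$ there are $x_i$ agents of \emph{type} $i$, which start in state $q_i$. Apart from idle steps, an execution has two kinds of steps.
\begin{description}
\item[Interaction] Two live agents in states $p$ and $q$ move to $p'$ and $q'$ according to $\delta$. If $p=q$, either of them may take the first role.
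\item[Crash] A live agent, other than the last one, crashes and never interacts again. In proofs we let it keep its last state.
\end{description}
A \emph{configuration} is the multiset of the states of the live agents. It is \emph{terminal} if no interaction changes the state of an agent. An infinite execution is \emph{fair} if, whenever a configuration occurs infinitely often, so does every configuration that can be reached from it by interactions.

\begin{definition}
A protocol is \emph{silent} if every configuration that occurs in an execution can be led to a terminal one by interactions, and in every terminal configuration that occurs in an execution all agents have the same output.
\end{definition}

A \emph{run} is a finite execution that ends in a terminal configuration. Its \emph{survivors} are the agents that are live at the end, and for a silent protocol its \emph{output} is their common output. A \emph{scenario} is a pair $(s,x)\in\nat^n\times\nat^n$ with $0\neq s\leq x$, and its \emph{box} is $[s,x]=\{z\in\nat^n\mid s\leq z\leq x\}$. A run has scenario $(s,x)$ if its input is $x$ and it has $s_i$ survivors of type $i$ for every $i$.

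In a fair execution of a silent protocol, some configuration occurs infinitely often after the last crash. Hence a terminal configuration is reached and never left. It is therefore enough to reason about runs.

\subsection{Robustness and Separation Problems}

Let $\varphi:\nat^n\rightarrow\{0,1\}$. Following \cite[Definition~3]{CEFGPR26}, a protocol for $\varphi$ is \emph{robust} if every fair execution on input $x$ with $j<|x|$ crashes reaches a stable consensus on $\varphi(z)$, for some $z\leq x$ with $|x-z|\leq j$. This implies the original notion of \cite{LCEGP24}.

\begin{definition}
A protocol is \emph{strongly robust} for $\varphi$ if it is silent and every run with scenario $(s,x)$ outputs $\varphi(z)$ for some $z\in[s,x]$.
\end{definition}

A strongly robust protocol decides $\varphi$ when nobody crashes. It is also robust, because $|x-z|\leq|x-s|$ and $|x-s|$ is the number of crashes. We obtain such protocols by solving the following \emph{separation problem}.
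\begin{description}
\item[Input:] Two sets $A$ and $B$ of scenarios.
\item[Output:] A silent protocol that outputs $1$ on all runs with scenario in $A$, and $0$ on all runs with scenario in $B$.
\end{description}
If such a protocol exists, $A$ and $B$ are \emph{separable}. This relation is symmetric (negate the output) and passes to subsets. Unlike robustness, it also behaves well under products.

\begin{lemma}\label{lem:union}
If $A_a$ and $B_b$ are separable for all $a$ and $b$ in two finite index sets, then $\bigcup_a A_a$ and $\bigcup_b B_b$ are separable.
\end{lemma}
\begin{proof}
Let $\prot_{ab}$ separate $A_a$ from $B_b$. In the product protocol an agent holds one state of each $\prot_{ab}$, and an interaction is performed in all components. Where the two agents have equal states in a component, we fix their roles arbitrarily. The components can be led to terminal configurations one after the other, since a terminal component does not change any more. So the product is silent, and each of its runs projects to runs of the components with the same scenario. As output we take $\bigvee_a\bigwedge_b O_{ab}$. On $A_a$ the $a$-th conjunction is true, and on $B_b$ every conjunction has a false member. \qed
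\end{proof}

\section{Separation restricted to threshold constraints}\label{sec:threshold}

In this section we separate scenarios by linear inequalities. For $\alpha,\beta\in\nat^n$ we define the linear maps
\[
\lo_{\alpha,\beta}(s,x)=\alpha\cdot s-\beta\cdot x,
\qquad
\hi_{\alpha,\beta}(s,x)=\alpha\cdot x-\beta\cdot s,
\]
and we omit the subscripts when they are clear. These values bound $(\alpha-\beta)\cdot z$ from below and from above on $[s,x]$. The supports of $\alpha$ and $\beta$ may overlap. Note that $\lo_{\beta,\alpha}=-\hi_{\alpha,\beta}$ and $\hi_{\beta,\alpha}=-\lo_{\alpha,\beta}$.

Our protocols have two layers. The lower one computes and eventually stops. The upper one reports whether certain states are present. A report may be out of date after a crash, and the main point is to control how old it can be.

The lower layer is called a \emph{core}. It has a finite set of states, a distinct initial state for each type, and \emph{rules} that change the state of one agent (unary rules) or of two agents (binary rules). We require that only finitely many rules can be applied in succession in any finite population. Initially, and as part of each step that applies a binary rule, an agent applies unary rules in a fixed order until none is applicable. From now on, core states are those in which no unary rule applies.

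A \emph{detector} is a pair $(Y,N)$ of disjoint sets of core states such that some binary rule applies to every pair formed by an agent in $Y$ and an agent in $N$. Given finitely many detectors, we let each agent store one bit per detector. The bit is initially $1$ if the agent is in $Y$, and $0$ otherwise. Interactions follow Algorithm~\ref{alg:detect}, and the output of an agent is a function of its bits.

\begin{algorithm}[htbp]\footnotesize
\caption{Interaction of two agents $u$ and $v$}
\label{alg:detect}
\begin{algorithmic}
\IF{some binary rule of the core applies to $u$ and $v$}
\STATE apply one such rule (a fixed choice), followed by the unary rules
\STATE for each detector $(Y,N)$, each of $u,v$ sets its bit to $1$ if it is now in $Y$, else to $0$
\ELSE
\FORALL{detectors $(Y,N)$ and each of $u,v$ that is not in $Y\cup N$}
\STATE set its bit to $1$ if the other agent is in $Y$, else to the minimum of the two old bits
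\ENDFOR
\ENDIF
\end{algorithmic}
\end{algorithm}

For a run, let $t_0$ be the last step in which a survivor takes part in a binary rule of the core, with $t_0=0$ if there is none. \emph{Time $t$} means the moment just after step $t$. From time $t_0$ on, all survivors are in their final core states.

\begin{lemma}\label{lem:detect}
The protocol is silent, and at the end of a run all survivors have the same bit for each detector $(Y,N)$. We call this bit the \emph{reading}. Moreover:
\begin{description}
\item[(i)] If the reading is $0$, then no survivor ends in $Y$.
\item[(ii)] If the reading is $1$, then no survivor ends in $N$, and at some time $t\geq t_0$ some live agent is in $Y$.
\end{description}
\end{lemma}
\begin{proof}
Agents in $Y$ always have bit $1$ and agents in $N$ always have bit $0$. From any configuration we first apply rules of the core until none applies, after which the core states are fixed. Consider one detector. If a live agent is in $Y$, then none is in $N$, and letting this agent meet all others sets all bits to $1$. Otherwise bits can only decrease, and they do decrease whenever two agents with different bits meet. In both cases unequal bits can be changed, they can be made equal, and once equal they stay so. Treating the detectors in turn, we reach a terminal configuration. We also see that the bits agree in every terminal configuration.

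This gives silence, (i) and the first part of (ii). For the second part, take a survivor $v$ involved in step $t_0$, or any survivor if $t_0=0$. At time $t_0$ it is either in $Y$ or has bit $0$. In the latter case its bit is raised later, and this requires a meeting with an agent in $Y$. \qed
\end{proof}

We now describe a component of a core, called a \emph{balance} with threshold $\theta\in\nat$. Each agent is issued a bounded number of positive and negative tokens, initially or by other rules of the core. Tokens stay with their agent. A positive token has a level in $\{1,\ldots,\theta+1\}$, starts at level $1$, and is \emph{free} at level $\theta+1$. There are two rules, each acting on two tokens held by one agent or by two agents.
\begin{itemize}
\item If two positive tokens have the same level $h\leq\theta$, one of them moves to level $h+1$.
\item A free positive token and a negative token cancel, and both disappear.
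\end{itemize}
In the detector of the balance, $Y$ consists of the states that hold a free positive token and $N$ of those that hold a negative token.

Let $V$ be the set of all agents of a run and $S$ the set of survivors. For $X\subseteq V$, let $\npos(X)$ and $\nneg(X)$ be the numbers of positive and negative tokens issued to agents of $X$ during the run. Let $\nneg_t(X)$ count only the negative tokens issued by time $t$.

\begin{lemma}\label{lem:balance}
For a balance with threshold $\theta$ the following properties hold:
\begin{description}
\item[(i)] If the reading is $1$, then $\npos(V)-\nneg(S)>\theta$.
\item[(ii)] If the reading is $0$, then $\npos(S)-\nneg_{t_0}(V)\leq\theta$.
\end{description}
\end{lemma}
\begin{proof}
(i) By Lemma~\ref{lem:detect} a free positive token exists at some time $t\geq t_0$. A token leaves a level $h\leq\theta$ only by leaving another one behind. So at time $t$ each of the levels $1,\ldots,\theta+1$ holds a token, possibly in a crashed agent. The survivors end without negative tokens, so all their negative tokens were cancelled by time $t_0$. This accounts for $\nneg(S)$ further positive tokens.

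(ii) At the end the survivors hold no free token, and together they hold at most one token on each other level. So at least $\npos(S)-\theta$ of their positive tokens were cancelled. This happened by time $t_0$, each time with a different negative token. \qed
\end{proof}

\begin{theorem}\label{thm:threshold}
For all $\alpha,\beta\in\nat^n$ and $\theta\in\ints$, the scenarios with $\lo_{\alpha,\beta}>\theta$ are separable from those with $\hi_{\alpha,\beta}\leq\theta$.
\end{theorem}
\begin{proof}
For $\theta\geq0$ we use one balance, issue $\alpha_i$ positive and $\beta_i$ negative tokens to each agent of type $i$ at the start, and output the reading. By Lemma~\ref{lem:balance}, reading $1$ implies $\hi>\theta$ and reading $0$ implies $\lo\leq\theta$. For $\theta<0$ we apply this to $(\beta,\alpha)$ and $-\theta-1$, and negate the output. \qed
\end{proof}

\section{Separation with Congruence Constraints}\label{sec:congruence}

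In this section we add congruences, and new difficulties appear. Consider the predicate
\[
x_1>x_2\ \vee\ (x_1=x_2\ \wedge\ x_1\text{ is even}).
\]
On input $(2t+k,2t)$ it remains true after removing any $k$ agents. Suppose that $k$ agents of the first type crash. A comparison protocol may ignore all of them and report a tie, while a parity protocol running next to it counts one of them and reports an odd number. The resulting answer is wrong. Since $k$ is arbitrary, no fixed number of copies of the parity protocol is safe from the adversary. We will link counting to comparison in such a way that, if many counting agents crash, the comparison settles the answer by itself.

Fix $\alpha,\beta\in\nat^n$, a type $i$ with $\alpha_i\geq1$, and integers $D,M\geq1$ and $r$. We want to separate
\begin{equation}\label{eq:AB}
\begin{aligned}
A&=\{(s,x)\mid \lo(s,x)\geq-D\ \text{ and }\ s_i\equiv r\pmod M\},\\
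B&=\{(s,x)\mid \hi(s,x)\leq D\ \text{ and }\ (x_i-r)\bmod M>5D\}.
\end{aligned}
\end{equation}
It will be essential that the margin $5D$ does not depend on $M$. Put $H=5D+1$ and $\alpha'=\alpha-e_i$. The protocol has the following parts.

\begin{description}
\item[Tower] Agents of type $i$ are called \emph{climbers}. They move along the sequence
\[
1,\ \ldots,\ D,\ \mathit{gate},\ D+1,\ \ldots,\ H,\ \mathit{done}.
\]
The numbered places are called \emph{positions}. All climbers start at position $1$, and a climber has \emph{weight} $1$ when it enters a position. When two climbers at the same position meet, one stays and takes the sum of their weights, and the other moves to the next place. A weight $w$ is stored as the pair $(\min(w,2D+1),\,w\bmod M)$.

\item[Surplus balance] Its threshold is $0$. An agent of type $j$ starts with $\alpha'_j$ positive and $\beta_j$ negative tokens. On reaching the gate, a climber is issued one more positive token, its \emph{ticket}. It moves from the gate to position $D+1$ at the moment its ticket is cancelled.

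\item[Deficit balance] Its threshold is $H+D$, and its tokens are distinct from those of the surplus balance. An agent of type $j$ starts with $\beta_j$ positive and $\alpha'_j$ negative tokens. A climber is issued one more negative token when it becomes done.

\item[Votes] For each position $p>D$ there is a detector $(Y_p,\emptyset)$. The set $Y_p$ consists of the states of climbers at $p$ whose weight $w$ satisfies
\[
w>2D\quad\text{and}\quad(w+p-1-r)\bmod M\leq3D .
\]
The reading of this detector is the \emph{vote} of $p$.

\item[Output] The output is $1$ if the surplus reading is $1$, or if the deficit reading is $0$ and more than $2D$ votes are $1$. Otherwise it is $0$.
\end{description}

Every rule advances a climber, raises a token or cancels two tokens, and each agent is issued boundedly many tokens. So this is a core, and the protocol is silent by Lemma~\ref{lem:detect}. Recall that crashed climbers keep their place and their weight. Counting them as well, we have two invariants.
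\begin{description}
\item[(T1)] A position that has been entered is never empty again. In particular, once some climber has reached a place, all positions before it are occupied forever.
\item[(T2)] The total weight at position $p$ is the number of climbers at $p$ or beyond $p$.
\end{description}
Thus $w+p-1$ estimates the number of climbers. In $A$, the surplus balance will bound the number of crashes beyond the gate. In $B$, the deficit balance will certify that almost all the weight has been merged.

\begin{lemma}\label{lem:congruence}
Let $K=H+2D+1$, and consider a run with scenario $(s,x)$.
\begin{description}
\item[(i)] If $(s,x)\in A$ and $s_i\geq K$, then the output is $1$.
\item[(ii)] If $(s,x)\in B$ and $x_i\geq K$, then the output is $0$.
\end{description}
\end{lemma}
\begin{proof}
We begin with (i), and may assume that the surplus reading is $0$. The survivors then end without positive tokens of the surplus balance, so none of them is at the gate. Since the last configuration is terminal, each position holds at most one survivor. Hence at least $s_i-D$ surviving climbers have passed the gate, and at least $s_i-H>0$ are done.

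Let $c$ be the number of crashed climbers that passed the gate. In the surplus balance, the initial positive tokens of the survivors have been cancelled, and so have the tickets of all climbers that passed the gate. There are only $\beta\cdot x$ negative tokens, so
\[
\alpha'\cdot s+(s_i-D)+c\leq\beta\cdot x .
\]
This gives $c\leq D-\lo(s,x)\leq2D$. In the deficit balance we have $\npos(V)=\beta\cdot x$ and $\nneg(S)\geq\alpha\cdot s-H$. Hence $\npos(V)-\nneg(S)\leq H-\lo(s,x)\leq H+D$, and the deficit reading is $0$ by Lemma~\ref{lem:balance}(i).

There are $4D+1$ positions beyond the gate, and at least $2D+1$ of them hold no crashed climber at the end. Let $p$ be such a position. By (T1) it holds exactly one climber, a survivor. By (T2) the weight $w$ of this climber is the number of climbers at or beyond $p$. At most $p-1$ surviving climbers are before $p$, so $w+p-1\geq s_i$. In particular $w>2D$. The positions $D+1,\ldots,p-1$ are occupied, and at most $s_i+c$ climbers passed the gate, so $w+(p-1-D)\leq s_i+2D$. Altogether
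\[
s_i\leq w+p-1\leq s_i+3D .
\]
Since $s_i\equiv r\pmod M$, this survivor ends in $Y_p$, and the vote of $p$ is $1$ by Lemma~\ref{lem:detect}(i). So at least $2D+1$ votes are $1$, and the output is $1$.

We turn to (ii). By (T1), and since $x_i\geq D$, at most $x_i-D$ tickets are issued. In the surplus balance we therefore have $\npos(V)-\nneg(S)\leq\hi(s,x)-D\leq0$, and the surplus reading is $0$ by Lemma~\ref{lem:balance}(i). We may assume that the deficit reading is $0$, and we have to show that at most $2D$ votes are $1$.

Let $f$ be the number of climbers, live or crashed, that are done at time $t_0$. Lemma~\ref{lem:balance}(ii) gives $\beta\cdot s-\alpha'\cdot x-f\leq H+D$, that is,
\[
x_i-f\leq H+D+\hi(s,x)\leq H+2D .
\]
As $x_i\geq K$, we have $f>0$, so all $H$ positions are occupied at time $t_0$. Only $x_i-f\leq H+2D$ climbers are not done at that time, so at most $2D$ positions then hold more than one climber. It suffices to show that every other position $p>D$ votes $0$.

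Let $w_0$ be the weight of the only climber at $p$ at time $t_0$. At that time the positions $p,\ldots,H$ are occupied, so at most $p-1+2D$ climbers are before $p$. By (T2), $w_0\geq x_i-(p-1)-2D$. By (T1) and (T2), the total weight at $p$ never exceeds $x_i-(p-1)$, which is at most $w_0+2D$. The largest weight at $p$ never decreases. So at every time $t\geq t_0$ one climber at $p$ has weight at least $w_0$, and all the others have weight at most $2D$.

Suppose that the vote of $p$ is $1$. By Lemma~\ref{lem:detect}(ii), some climber is in $Y_p$ at some time $t\geq t_0$. Its weight $w$ exceeds $2D$, so $w\geq w_0$, and therefore
\[
0\leq x_i-(w+p-1)\leq2D .
\]
Together with $(w+p-1-r)\bmod M\leq3D$ this yields $(x_i-r)\bmod M\leq5D$, which contradicts $(s,x)\in B$. \qed
\end{proof}

Small numbers of climbers can be handled by thresholds alone.

\begin{theorem}\label{thm:congruence}
The sets $A$ and $B$ in \eqref{eq:AB} are separable.
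\end{theorem}
\begin{proof}
For every integer $c$, Theorem~\ref{thm:threshold} separates
\begin{description}
\item[(a)] the part of $A$ with $s_i>c$ from the part of $B$ with $x_i\leq c$, and
\item[(b)] the part of $A$ with $s_i\leq c$ from the part of $B$ with $x_i>c+2D$.
\end{description}
For (a) we use $(e_i,0)$ and $\theta=c$. For (b) we use $(\alpha',\beta)$ and $\theta=-D-c-1$, noting that $\lo_{\alpha',\beta}=\lo_{\alpha,\beta}-s_i$ and $\hi_{\alpha',\beta}=\hi_{\alpha,\beta}-x_i$.

If $(s,x)\in A$ and $(s',x')\in B$, then $x'_i-s_i\notin\{0,\ldots,2D\}$. Consider a nonempty part of $A$ on which $s_i$ has a fixed value $a$. Every scenario of $B$ has $x_i\leq a-1$ or $x_i>a+2D$, so this part is separable from $B$ by (a), (b) and Lemma~\ref{lem:union}. Likewise, consider a nonempty part of $B$ on which $x_i$ has a fixed value $b$. Every scenario of $A$ has $s_i>b$ or $s_i\leq b-2D-1$, so this part is separable from $A$.

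Now split $A$ according to $\min(s_i,K)$ and $B$ according to $\min(x_i,K)$. The two parts with value $K$ are separable by Lemma~\ref{lem:congruence}, and all other pairs of parts by the previous paragraph. Lemma~\ref{lem:union} concludes the proof. \qed
\end{proof}

\section{Separation of Semilinear Sets}\label{sec:semilinear}

In this section we solve the separation problem for all semilinear sets of scenarios. A set is \emph{linear} if it has the form $a+\nat g_1+\cdots+\nat g_k$ with $a,g_1,\ldots,g_k\in\nat^{2n}$, and \emph{semilinear} if it is a finite union of linear sets. By a theorem of Ginsburg and Spanier \cite{GS66}, a subset of $\nat^{2n}$ is semilinear iff it is definable in Presburger arithmetic, and the translation is effective. We start with a limit that applies to all silent protocols.

\begin{proposition}\label{prop:necessary}
Let $(s,x)$ be a scenario and $z\in[s,x]$. For a silent protocol, the output of a crash-free run on input $z$ is also the output of a run with scenario $(s,x)$. Hence, if $A$ and $B$ are separable, then no box of $A$ meets a box of $B$.
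\end{proposition}
\begin{proof}
On input $x$, crash $x-z$ agents at once, replay the given run, and then crash $z-s$ further agents. The last configuration is still terminal and has the same output. If $z$ belonged to a box of $A$ and to a box of $B$, then a crash-free run on $z$, which exists by silence, would have to output both $1$ and $0$. \qed
\end{proof}

In particular, a silent protocol for $\varphi$ cannot exclude any of the outputs that strong robustness allows.

We now prove that for semilinear sets this is the only obstacle. Consider two linear sets of scenarios
\[
A=a+\nat g_1+\cdots+\nat g_k,\qquad B=b+\nat g_{k+1}+\cdots+\nat g_m,
\]
such that no box of $A$ meets a box of $B$. For $\sigma=(s,x)$ and $\sigma'=(s',x')$ we define
\[
\gap(\sigma,\sigma')=(x'-s,\ x-s')\in\ints^{2n}.
\]
The boxes of two scenarios meet iff their gap is nonnegative. A vector $\lambda\in\nat^m$ of coefficients determines a pair in $A\times B$, and every pair arises in this way. Its gap is $d+G\lambda$, where $d=\gap(a,b)$ and the $l$-th column $G_l$ of $G$ is $\gap(g_l,0)$ for $l\leq k$ and $\gap(0,g_l)$ for $l>k$. Our assumption thus reads:
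\begin{equation}\label{eq:disjoint}
\text{there is no }\lambda\in\nat^m\text{ with }d+G\lambda\geq0 .
\end{equation}

This is where replication comes in. Call $\lambda\in\nat^m$ \emph{repeatable} if $G\lambda\geq0$. Adding a repeatable vector puts further agents next to both scenarios without decreasing any entry of the gap, and this can be done any number of times. Sums of repeatable vectors are repeatable. So, as for the executions of \cite{DSTZ12}, there is a single one that makes positive everything that can be made positive. Formally, let
\begin{align*}
\Lambda&=\{l\mid\lambda_l>0\text{ for some repeatable }\lambda\},\\
J&=\{j\mid(G\lambda)_j=0\text{ for all repeatable }\lambda\}.
\end{align*}
Summing one witness for each $l\in\Lambda$ and one for each $j\notin J$, we get a repeatable $\lambda^*$ such that $\lambda^*$ is positive exactly on $\Lambda$ and $G\lambda^*$ is positive exactly outside $J$. The next lemma says that we can forget the signs of these quantities, and that one linear form controls the others. We write $v_J$ for the restriction of a vector $v$ to $J$.

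\begin{lemma}\label{lem:replicate}
The following properties hold:
\begin{description}
\item[(i)] There is no $\lambda\in\ints^m$ with $\lambda_l\geq0$ for all $l\notin\Lambda$ and $(d+G\lambda)_J\geq0$.
\item[(ii)] There is $y\in\nat^{2n}$ such that $y_j\geq1$ for all $j\in J$, $y\cdot G_l\leq0$ for all $l$, and $y\cdot G_l\leq-1$ for all $l\notin\Lambda$.
\end{description}
\end{lemma}
\begin{proof}
(i) Given such a $\lambda$, consider $\lambda+t\lambda^*$ for a large integer $t$. Its entries in $\Lambda$ and the entries of its gap outside $J$ are positive, and all other entries are unchanged. This contradicts \eqref{eq:disjoint}.

(ii) Every rational $\lambda\geq0$ with $G\lambda\geq0$ has a positive multiple that is repeatable. So the linear form
\[
\lambda\ \mapsto\ -\sum_{j\in J}(G\lambda)_j-\sum_{l\notin\Lambda}\lambda_l
\]
is zero, and in particular nonnegative, on the cone defined by $\lambda\geq0$ and $G\lambda\geq0$. By Farkas' lemma \cite{Sch86} it equals $\lambda\mapsto u\cdot G\lambda+v\cdot\lambda$ for some rational vectors $u,v\geq0$. Let $y=u+\sum_{j\in J}e_j$. Then $y\cdot G_l=-v_l$ for $l\in\Lambda$, and $y\cdot G_l=-v_l-1$ for $l\notin\Lambda$. It remains to clear denominators. \qed
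\end{proof}

The vector $y$ tells us which thresholds and congruences to test.

\begin{lemma}\label{lem:linear}
The linear sets $A$ and $B$ are separable.
\end{lemma}
\begin{proof}
Write $y=(\alpha,\beta)$ with $\alpha,\beta\in\nat^n$. For all $\sigma,\sigma'\in\nat^{2n}$ we have
\begin{equation}\label{eq:dual}
y\cdot\gap(\sigma,\sigma')=\hi(\sigma')-\lo(\sigma).
\end{equation}
By Lemma~\ref{lem:replicate}(ii), $\lo(g_l)\geq0$ for $l\leq k$ and $\hi(g_l)\leq0$ for $l>k$. Choose $D\geq1$ with $\lo(a)\geq-D$ and $\hi(b)\leq D$. Then
\[
\lo\geq-D\ \text{ on }A\qquad\text{and}\qquad\hi\leq D\ \text{ on }B .
\]
By Theorem~\ref{thm:threshold}, the part of $A$ with $\lo>D$ is separable from $B$, and the part of $B$ with $\hi<-D$ is separable from $A$. Let $A_0$ and $B_0$ be the remaining parts. By Lemma~\ref{lem:union} it suffices to separate $A_0$ from $B_0$.

Let $\lambda$ determine a pair $(\sigma,\sigma')\in A_0\times B_0$. By \eqref{eq:dual} and Lemma~\ref{lem:replicate}(ii),
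\[
-2D\ \leq\ \hi(\sigma')-\lo(\sigma)\ =\ y\cdot d+y\cdot G\lambda\ \leq\ 2D-\sum_{l\notin\Lambda}\lambda_l .
\]
Let $F$ be the finite set of vectors $\mu\in\nat^m$ that vanish on $\Lambda$ and satisfy $|\mu|\leq4D$. Let $L$ be the subgroup of $\ints^J$ generated by the $(G_l)_J$ with $l\in\Lambda$. The inequality above shows that
\begin{equation}\label{eq:coset}
\gap(\sigma,\sigma')_J\in(d+G\mu)_J+L\quad\text{for some }\mu\in F .
\end{equation}
By Lemma~\ref{lem:replicate}(i), none of these cosets contains a nonnegative vector. Hence the finite set
\[
E=\bigl\{\,c-(d+G\mu)_J\ \bigm|\ c\in\{0,\ldots,5D\}^J,\ \mu\in F\,\bigr\}
\]
is disjoint from $L$.

We claim that $E$ is also disjoint from $L+M\ints^J$ for some $M\geq1$. Write the quotient $\ints^J/L$ as $\ints^\rho\times T$ with $T$ finite. The images of the elements of $E$ are nonzero. Let $M$ be a multiple of $|T|$ that exceeds the absolute values of all their coordinates in $\ints^\rho$. The image of $M\ints^J$ is $M\ints^\rho\times\{0\}$, which contains none of them. This proves the claim.

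It follows that every pair $(\sigma,\sigma')\in A_0\times B_0$ satisfies
\begin{equation}\label{eq:residue}
\gap(\sigma,\sigma')_j\bmod M>5D\quad\text{for some }j\in J .
\end{equation}
Otherwise the vector $c$ of these residues would lie in $\{0,\ldots,5D\}^J$, and \eqref{eq:coset} would give an element $c-(d+G\mu)_J$ of $E$ in $L+M\ints^J$.

Finally, split $A_0$ and $B_0$ into finitely many classes according to the residues of all $2n$ entries modulo $M$. Take a nonempty class $A_1$ of $A_0$ and a nonempty class $B_1$ of $B_0$. The gap modulo $M$ is constant on $A_1\times B_1$, so one index $j\in J$ satisfies \eqref{eq:residue} for all these pairs. There are two cases.
\begin{itemize}
\item If $j=i\leq n$, then $\alpha_i\geq1$ and the $j$-th entry of the gap is $x'_i-s_i$. Let $r$ be the residue of $s_i$ on $A_1$. Then $A_1$ and $B_1$ are contained in the first and second set of \eqref{eq:AB}, respectively.
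\item If $j=n+i$, then $\beta_i\geq1$ and the $j$-th entry is $x_i-s'_i$. We have $\lo_{\beta,\alpha}\geq-D$ on $B_1$ and $\hi_{\beta,\alpha}\leq D$ on $A_1$. Let $r$ be the residue of $s'_i$ on $B_1$. Then $B_1$ and $A_1$ are contained in the first and second set of \eqref{eq:AB} for the pair $(\beta,\alpha)$.
\end{itemize}
In both cases Theorem~\ref{thm:congruence} separates $A_1$ from $B_1$, and Lemma~\ref{lem:union} separates $A_0$ from $B_0$. \qed
\end{proof}

All choices above are effective. The sets $\Lambda$ and $J$ and the vector $y$ are found by linear programming, and $M$ is found from a Smith normal form. All parts into which we split $A$ and $B$ are Presburger definable, so their emptiness is decidable.

\begin{theorem}\label{thm:separation}
Two semilinear sets $A$ and $B$ of scenarios are separable iff no box of $A$ meets a box of $B$. In that case a separating protocol can be computed.
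\end{theorem}
\begin{proof}
The condition is necessary by Proposition~\ref{prop:necessary}. For sufficiency, write $A$ and $B$ as finite unions of linear sets and apply Lemmas~\ref{lem:linear} and~\ref{lem:union}. \qed
\end{proof}

The answer to the question of \cite{LCEGP24,CEFGPR26} follows.

\begin{theorem}\label{thm:main}
Every Presburger predicate has a strongly robust, and hence robust, population protocol, which can be computed from a defining formula.
\end{theorem}
\begin{proof}
For $v\in\{0,1\}$, let $A_v$ be the set of scenarios $(s,x)$ such that $\varphi(z)=v$ for all $z\in[s,x]$. Both sets are Presburger definable, hence effectively semilinear, and no box of $A_1$ meets a box of $A_0$. Let $\prot$ separate $A_1$ from $A_0$, as given by Theorem~\ref{thm:separation}. If a run with scenario $(s,x)$ outputs $v$, then $(s,x)\notin A_{1-v}$. So $\varphi(z)=v$ for some $z\in[s,x]$. \qed
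\end{proof}

\section{Conclusion}

We have determined which predicates population protocols can decide when any number of agents may crash. Even without crashes they decide only Presburger predicates \cite{AAER07}, and by Theorem~\ref{thm:main} they decide all of these robustly, with an output that accounts for every survivor. This extends the earlier results for a fixed number of crashes \cite{DFGR06}, for atomic predicates \cite{LCEGP24} and for monadic predicates \cite{CEFGPR26}. More generally, two semilinear sets of crash scenarios can be told apart exactly when no input is compatible with both.

Two questions remain. We have not tried to keep the number of states small, so the exact cost of robustness, for which \cite{CEFGPR26} gives a doubly exponential lower bound, is still unknown. Also, the last step of our proof uses that there are only two outputs. It does not settle whether every Presburger function with a larger finite range has a robust protocol, as monadic functions do \cite{CEFGPR26}.

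\begin{thebibliography}{10}

\bibitem{AADFP06}
D.~Angluin, J.~Aspnes, Z.~Diamadi, M.~J. Fischer, and R.~Peralta.
Computation in networks of passively mobile finite-state sensors.
\emph{Distributed Computing}, 18(4):235--253, 2006.

\bibitem{AAER07}
D.~Angluin, J.~Aspnes, D.~Eisenstat, and E.~Ruppert.
The computational power of population protocols.
\emph{Distributed Computing}, 20(4):279--304, 2007.

\bibitem{CEFGPR26}
P.~Czerner, J.~Esparza, V.~Fischer, R.~Guttenberg, J.~Pins, and S.~Reilich.
Monadic Presburger predicates have robust population protocols.
arXiv:2604.27767, 2026.

\bibitem{DFGR06}
C.~Delporte-Gallet, H.~Fauconnier, R.~Guerraoui, and E.~Ruppert.
When birds die: making population protocols fault-tolerant.
In \emph{DCOSS 2006}, LNCS 4026. Springer, 2006.

\bibitem{DSTZ12}
G.~Delzanno, A.~Sangnier, R.~Traverso, and G.~Zavattaro.
The cost of parameterized reachability in mobile ad hoc networks.
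arXiv preprint, February 2012.

\bibitem{GS66}
S.~Ginsburg and E.~H. Spanier.
Semigroups, Presburger formulas, and languages.
\emph{Pacific Journal of Mathematics}, 16(2):285--296, 1966.

\bibitem{GR09}
R.~Guerraoui and E.~Ruppert.
Names trump malice: tiny mobile agents can tolerate Byzantine failures.
In \emph{ICALP 2009}. Springer, 2009.

\bibitem{Huf57}
D.~A. Huffman.
The design and use of hazard-free switching networks.
\emph{Journal of the ACM}, 4(1):47--62, 1957.

\bibitem{LCEGP24}
B.~Lossin, P.~Czerner, J.~Esparza, R.~Guttenberg, and T.~Prehn.
The Black Ninjas and the Sniper: on robustness of population protocols.
arXiv:2412.11783, 2024.

\bibitem{Sch86}
A.~Schrijver.
\emph{Theory of Linear and Integer Programming}.
Wiley, 1986.

\end{thebibliography}
\end{document}
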